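# Stationary Determinantal Processes: Phase Multiplicity without Negative Association

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Steif determined exactly which stationary determinantal processes on $\mathbb Z^d$ have phase uniqueness or, equivalently, the strong full $K$ property. We give a short, self-contained proof of their theorem. It uses no correlation inequalities, couplings or approximation theory. The main step is an application of the Cauchy–Schwarz inequality to the formula for conditioning at one site. The same formula also gives their 1-sided criterion on $\mathbb Z$, their optimal domination bounds and the Bernoulli property.

**Contents.** 1. Introduction. 2. Background. 3. Phase Multiplicity. 4. 1-Sided Phase Multiplicity. 5. Domination Properties. 6. The Bernoulli Shift Property.

## §1. Introduction

A determinantal measure is specified by a matrix, and conditioning it on finitely many sites produces another determinantal measure; see Lyons (2003) and Shirai and Takahashi (2003) for the general theory. We show here that the effect of distant boundary conditions can be controlled by working with the matrices alone.

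Let $f:\mathbb T^d\to[0,1]$ be measurable, where $\mathbb T^d:=\mathbb R^d/\mathbb Z^d$. The stationary determinantal measure $\mathbf P^f$ on $\{0,1\}^{\mathbb Z^d}$ is given by
$$
\mathbf P^f[\eta|_A\equiv1]=\det[\widehat f(x-y)]_{x,y\in A}\qquad(A\text{ finite}).
$$
Throughout, we exclude the cases $f=0$ a.e. and $f=1$ a.e., in which $\mathbf P^f$ is a point mass. The main theorem of Lyons and Steif (2003), their Theorem 7.7 with Lemma 7.6 and Corollary 7.14, says the following. Full statements are in Section 3.

- Conditioning on 1s at infinity leaves $\mathbf P^f$ unchanged if $|T|^2/f$ is integrable for some trigonometric polynomial $T\ne0$. Otherwise, it produces the point mass on the all-0 configuration.
- $\mathbf P^f$ has phase uniqueness iff it is strong full $K$ iff $|T|^2/(f(1-f))$ is integrable for some trigonometric polynomial $T\neq0$.

**Example 1.1.** The horizontal edges of the uniform spanning tree of $\mathbb Z^2$ correspond to $f(s,t)=\sin^2\pi s/(\sin^2\pi s+\sin^2\pi t)$. Taking $T=(1-e^{2\pi is})(1-e^{2\pi it})$ shows that this process has phase uniqueness. By contrast, every indicator function $f$ gives phase multiplicity.

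The only earlier proof that we know is the original one. It has three ingredients that we shall not need.

1. Conditional negative association is used to construct the limiting measures and to pass from the two constant boundary conditions to all others. This is a theorem of Lyons (2003), obtained from exterior algebra, dilation to projections and the Feder–Mihail induction.
2. A monotone coupling is used to pass from equality of one-site probabilities to equality of measures.
3. A truncation argument with Fejér kernels shows that a single $T$ suffices.

Lemma 2.1 below replaces the first two, and a three-line orthogonality argument replaces the third. From Lyons and Steif we keep the use of Gram matrices in $L^2(f)$ and the passage from $L^2(f)$ to $L^2(1/f)$. In particular, our argument that $T$ is necessary is essentially theirs.

Our tools have the following antecedents. The conditioning formulas in Lemma 2.1(i) are standard; see Lyons (2003) or Bufetov, Qiu and Shamov (2021). Lemma 2.1(ii) is the extremal property of the Schur complement (Anderson, 1971), applied to $Q$ and $I-Q$ together. The orthogonality argument is the usual one for Wiener's theorem on invariant subspaces (Helson, 1964), and the condition on $|T|^2/f$ is classical in linear interpolation (Rozanov, 1967). Operator inequalities were used to study conditional measures by Georgii and Yoo (2005). They were also used by Fan, Liao and Qiu (2019), following Shirai and Takahashi, to prove $\psi$-mixing when $d=1$, $f\in H^{1/2}$, and $f$ is bounded away from 0 and 1.

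The whole proof occupies Sections 2 and 3. The remaining sections are not needed for it; they derive other principal results of Lyons and Steif from Lemma 2.1. We do not revisit their entropy estimates or their 1-sided results for $d>1$.

## §2. Background

Our matrices are Hermitian and indexed by a countable set $E$. We write $Q_A$ for the principal submatrix on $A$, and $R\le Q$ if $u^*Ru\le u^*Qu$ for all finitely supported $u$. Call $Q$ a **kernel** of a random $\eta\in\{0,1\}^E$ if $\mathbf P[\eta|_A\equiv1]=\det Q_A$ for all finite $A$. By inclusion-exclusion, the probability of an event that depends only on a finite set $A$ is then a polynomial in the entries of $Q_A$, and $I-Q$ is a kernel of $1-\eta$. In particular, exchanging 0s and 1s exchanges $\mathbf P^f$ and $\mathbf P^{1-f}$.

**Lemma 2.1.** *Let $\eta$ have kernel $Q$. Fix $x\in E$ and, listing $x$ first, write $Q=\begin{pmatrix}p&q^*\\ q&Q'\end{pmatrix}$. Let $a\in\{0,1\}$ satisfy $\mathbf P[\eta(x)=a]>0$.*

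(i) *Given $\eta(x)=a$, the rest of $\eta$ has kernel $Q^a$, where*
$$
Q^1:=Q'-\frac{qq^*}{p},\qquad Q^0:=Q'+\frac{qq^*}{1-p}.
$$

(ii) *If $R\le Q\le I-S$ and the rows of $R$ and $S$ indexed by $x$ vanish, then $R\le Q^a\le I-S$ on $E\setminus\{x\}$.*

*Proof.* (i) For finite $A\not\ni x$, row reduction gives
$$
\mathbf P[\eta(x)=1,\ \eta|_A\equiv1]=\det\begin{pmatrix}p&q_A^*\\ q_A&Q_A\end{pmatrix}=p\det Q^1_A
$$
when $p>0$. Subtracting the block determinant from $\det Q_A$ and reducing in the same way gives, when $p<1$,
$$
\mathbf P[\eta(x)=0,\ \eta|_A\equiv1]=-\det\begin{pmatrix}p-1&q_A^*\\ q_A&Q_A\end{pmatrix}=(1-p)\det Q^0_A .
$$

(ii) The positive semidefinite matrices $Q-R$ and $I-S-Q$ have first columns $(p,q)$ and $(1-p,-q)$. For $u$ finitely supported off $x$, the Cauchy–Schwarz inequality for these two forms gives
$$
|q^*u|^2\le p\,u^*(Q'-R)u,\qquad |q^*u|^2\le(1-p)\,u^*(I-S-Q')u .
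$$
If $a=1$, the first inequality yields $R\le Q^1\le Q'\le I-S$. If $a=0$, the second yields $R\le Q'\le Q^0\le I-S$. ∎

A **boundary condition in** $W\subseteq E$ is a configuration $\xi$ on a finite set $B\subseteq W$ such that $\mathbf P[\eta|_B=\xi]>0$. Applying (i) at the sites of $B$ in turn, we obtain a kernel $Q^\xi$ for $\mathbf P[\,\cdot\mid\xi]$ on $E\setminus B$.

We now specialize to $\mathbf P^f$. Let $L^2(f)$ have inner product $(g,h)_f:=\int g\bar hf$, and put $\mathbf e_x(t):=e^{2\pi ix\cdot t}$. A nonzero trigonometric polynomial is nonzero a.e. (by Fubini's theorem and induction on $d$), so the $\mathbf e_x$ are linearly independent in $L^2(f)$. Their Gram matrix
$$
Q_f(x,y):=(\mathbf e_y,\mathbf e_x)_f=\widehat f(x-y)
$$
is a kernel for $\mathbf P^f$, and $Q_f+Q_{1-f}=I$. For $W\subseteq\mathbb Z^d$, let $[W]_f$ be the closed span of $\{\mathbf e_x: x\in W\}$ in $L^2(f)$, and let $P_W^\perp$ be the orthogonal projection onto $[W]_f^\perp$. Define
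$$
G_f^W(x,y):=(P_W^\perp\mathbf e_y,P_W^\perp\mathbf e_x)_f .
$$

**Proposition 2.2.** *Let $W\subseteq\mathbb Z^d$.*

(i) *For every boundary condition $\xi$ in $W$,*
$$
G_f^W\le Q_f^\xi\le I-G_{1-f}^W\quad\text{on }\mathbb Z^d\setminus W. \tag{2.1}
$$

(ii) *For finite $B$, the configuration $\xi\equiv1$ on $B$ has positive probability, and $Q_f^\xi=G_f^B$ off $B$. As $B\uparrow W$, we have $G_f^B\to G_f^W$ entrywise.*

*Proof.* (i) The rows of $G_f^W$ indexed by $W$ vanish, and $G_f^W\le Q_f$ because projections do not increase norms. The same holds for $1-f$. Thus Lemma 2.1(ii) applies at each site of $\xi$ in turn, with $R:=G_f^W$ and $S:=G_{1-f}^W$.

(ii) The probability is a Gram determinant of independent vectors, so it is positive. If $Q$ is the Gram matrix of vectors $v_y$, then $Q^1$ is the Gram matrix of their projections orthogonal to $v_x$. Hence conditioning on 1s is Gram–Schmidt orthogonalization, and $Q_f^\xi=G_f^B$. Finally, $P_B^\perp\to P_W^\perp$ strongly as $B\uparrow W$. ∎

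## §3. Phase Multiplicity

In this section, we prove the main theorem. We first recall the definitions.

Let $W_n:=\mathbb Z^d\setminus[-n,n]^d$, and let $\mathcal F(W)$ be the $\sigma$-field generated by $\eta|_W$. The measure $\mathbf P^f$ is **strong full $K$** if, for every cylinder event $\mathcal A$,
$$
\big\|\mathbf P^f[\mathcal A\mid\mathcal F(W_n)]-\mathbf P^f[\mathcal A]\big\|_{L^\infty(\mathbf P^f)}\to0 .
$$
Define
$$
(\mathbf P^f)^+:=\lim_{n\to\infty}\lim_{k\to\infty}\mathbf P^f[\,\cdot\mid\eta\equiv1\text{ on }W_n\setminus W_{n+k}],
$$
and define $(\mathbf P^f)^-$ in the same way with 0s. The existence of these weak\* limits will be part of the proof. There is **phase uniqueness** if $(\mathbf P^f)^+=(\mathbf P^f)^-$, and **phase multiplicity** otherwise.

Let $L^2(1/f)$ be the Hilbert space of functions $h$ that vanish a.e. on $\{f=0\}$ and satisfy $\int|h|^2/f<\infty$, where $0/0:=0$. Write $V_f$ for the subspace of trigonometric polynomials in $L^2(1/f)$.

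**Theorem 3.1** (Lyons and Steif). *The following are equivalent.*

(i) $(\mathbf P^f)^+=\mathbf P^f$.

(ii) *$f$ lies in the closure of $V_f$ in $L^2(1/f)$.*

(iii) $V_f\ne0$.

*When they fail, $(\mathbf P^f)^+=\delta_{\mathbf 0}$.*

**Theorem 3.2** (Lyons and Steif). *The following are equivalent.*

(a) *$\mathbf P^f$ has phase uniqueness.*

(b) *$\mathbf P^f$ is strong full $K$.*

(c) *$|T|^2/(f(1-f))\in L^1(\mathbb T^d)$ for some trigonometric polynomial $T\ne0$.*

Both follow from Proposition 2.2 and the next lemma.

**Lemma 3.3.** *If $V_f=0$, then $G_f^{W_n}=0$ for all $n$. If $V_f\ne0$, then $V_f$ is dense in $L^2(1/f)$ and $G_f^{W_n}\to Q_f$ entrywise.*

*Proof.* The map $g\mapsto fg$ is unitary from $L^2(f)$ onto $L^2(1/f)$, and $(g,\mathbf e_x)_f=\widehat{fg}(x)$. It therefore carries the increasing union $\bigcup_n[W_n]_f^\perp$ onto $V_f$. So $P_{W_n}^\perp=0$ for all $n$ if $V_f=0$, while $P_{W_n}^\perp$ tends strongly to the identity if $V_f$ is dense.

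It remains to prove density when $V_f$ contains some $T\ne0$. Let $h\perp V_f$ in $L^2(1/f)$. Since $\mathbf e_xT\in V_f$ for all $x$, every Fourier coefficient of the integrable function $h\overline T/f$ is 0. As $T\neq0$ a.e., this forces $h=0$. ∎

*Proof of Theorem 3.1.* By Proposition 2.2(ii), for each finite $A$,
$$
\lim_{k\to\infty}\mathbf P^f[\eta|_A\equiv1\mid\eta\equiv1\text{ on }W_n\setminus W_{n+k}]=\det\big(G_f^{W_n}\big)_{A\setminus W_n}. \tag{3.1}
$$
Note that $A\setminus W_n=A$ for large $n$, and apply Lemma 3.3.

If $V_f\ne0$, then (3.1) tends to $\det(Q_f)_A$, which gives (i). Also (ii) holds, since $f\in L^2(1/f)$ and $V_f$ is dense.

If $V_f=0$, then (3.1) tends to 0 for every nonempty $A$, so $(\mathbf P^f)^+=\delta_{\mathbf 0}$. Since $f\ne0$, both (i) and (ii) fail. ∎

*Proof of Theorem 3.2.* We have $1/(f(1-f))=1/f+1/(1-f)$. Hence (c) holds iff $V_f$ and $V_{1-f}$ are both nonzero; for the "if" direction, multiply a nonzero element of one by a nonzero element of the other.

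Suppose that both are nonzero. Theorem 3.1 for $f$ and for $1-f$ gives (a). Let $\mathcal A$ depend only on the finite set $A$. By Lemma 3.3, the two outer matrices in (2.1), with $W=W_n$, both converge on $A$ to $(Q_f)_A$. They do not depend on $\xi$, so $(Q_f^\xi)_A\to(Q_f)_A$ in norm, uniformly over boundary conditions $\xi$ in $W_n$. Since the probability of $\mathcal A$ is a polynomial in these entries,
$$
\sup_{\xi\text{ in }W_n}\big|\mathbf P^f[\mathcal A\mid\xi]-\mathbf P^f[\mathcal A]\big|\to0 .
$$
By martingale convergence, $\mathbf P^f[\mathcal A\mid\mathcal F(W_n)]$ is a.s. a limit of numbers $\mathbf P^f[\mathcal A\mid\xi]$ with $\xi$ in $W_n$. This gives (b).

Now suppose that (c) fails. By symmetry, we may assume that $V_f=0$. By Theorem 3.1, $(\mathbf P^f)^+=\delta_{\mathbf 0}$, whereas $(\mathbf P^f)^-$ is $\mathbf P^f$ or $\delta_{\mathbf 1}$. So (a) fails. Moreover, by (3.1), every $\mathcal F(W_n)$ contains an event of positive probability given which $\eta(0)=1$ has probability less than $\widehat f(0)/2$. Its unconditional probability is $\widehat f(0)>0$, so (b) fails. ∎

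## §4. 1-Sided Phase Multiplicity

In this section, $d=1$ and $W_n:=\{x\in\mathbb Z:x\le-n\}$. With these sets, the definitions of Section 3 become those of the **strong $K$** property, the measures $(\mathbf P^f)^{\pm,1}$, and **1-sided phase uniqueness**. Put $\mathsf{GM}(f):=\exp\int\log f$.

We use two classical theorems of Szegő (see Grenander and Szegő, 1984). First, the squared distance from $\mathbf e_0$ to $[W_1]_f$ is $\mathsf{GM}(f)$. Second, if $\mathsf{GM}(f)>0$, then $f=|\varphi|^2$ for some $\varphi\in L^2(\mathbb T)$ with $\widehat\varphi(x)=0$ for all $x<0$.

**Theorem 4.1** (Lyons and Steif). *The measure $(\mathbf P^f)^{+,1}$ equals $\mathbf P^f$ if $\mathsf{GM}(f)>0$, and equals $\delta_{\mathbf 0}$ otherwise. The strong $K$ property and 1-sided phase uniqueness are each equivalent to $\mathsf{GM}(f)\,\mathsf{GM}(1-f)>0$.*

*Proof.* If $\mathsf{GM}(f)=0$, then by translation each $\mathbf e_x$ lies in the closed span of its predecessors. Hence $[W_n]_f=L^2(f)$ and $G_f^{W_n}=0$ for all $n$.

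If $\mathsf{GM}(f)>0$, then the image of $\bigcup_n[W_n]_f^\perp$ under $g\mapsto fg$ contains every $\mathbf e_x\varphi$, and $\varphi\ne0$ a.e. The proof of Lemma 3.3, with $\varphi$ in place of $T$, gives $G_f^{W_n}\to Q_f$.

With this alternative in place of Lemma 3.3, the deductions from (2.1) and (3.1) in Section 3 apply unchanged. ∎

## §5. Domination Properties

Proposition 2.2 also replaces negative association in the comparison of $\mathbf P^f$ with the product measure $\mu_p$ of density $p$. For $0\notin W\subset\mathbb Z^d$, it gives
$$
\operatorname{ess\,inf}\mathbf P^f[\eta(0)=1\mid\mathcal F(W)]=G_f^W(0,0)=\operatorname{dist}(\mathbf e_0,[W]_f)^2. \tag{5.1}
$$
Indeed, part (i) and martingale convergence give "$\ge$", and part (ii) gives "$\le$".

From here we follow Lyons and Steif. If $W$ is the set of negative elements of a translation-invariant total order on $\mathbb Z^d$, then the right side of (5.1) is $\mathsf{GM}(f)$, by Helson and Lowdenslager (1958). Write $\preccurlyeq$ for stochastic domination.

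**Theorem 5.1** (Lyons and Steif). *We have $\mu_p\preccurlyeq\mathbf P^f$ iff $p\le\mathsf{GM}(f)$, and $\mathbf P^f\preccurlyeq\mu_p$ iff $p\ge1-\mathsf{GM}(1-f)$.*

*Proof.* Fix such an order. If $p\le\mathsf{GM}(f)$, sample the sites of any finite set in increasing order. By (5.1), each receives a 1 with conditional probability at least $p$, so $\mu_p\preccurlyeq\mathbf P^f$.

Conversely, domination implies that for every cube $\Lambda$,
$$
p^{|\Lambda|}\le\mathbf P^f[\eta|_\Lambda\equiv1]=\prod_{x\in\Lambda}G_f^{W\cap(\Lambda-x)}(0,0).
$$
All factors are at most 1. Given $\epsilon>0$, Proposition 2.2(ii) shows that all but $o(|\Lambda|)$ of them are at most $\mathsf{GM}(f)+\epsilon$. Hence $p\le\mathsf{GM}(f)$. The second assertion is the first applied to $1-f$. ∎

## §6. The Bernoulli Shift Property

In this section, we deduce the following from Lemma 2.1.

**Theorem 6.1** (Lyons and Steif). *Every $\mathbf P^f$ is isomorphic to an i.i.d. process.*

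The original proof combines Ornstein's theory with the stochastic monotonicity of $\mathbf P^f$ in $f$, taken from Lyons (2003). OpenAI (2026) showed that invariant determinantal processes on all countable groups are factors of i.i.d. processes, using the strong Rayleigh property and Brownian observations.

Our argument is a finite analogue of the latter. We reveal sites in random order, as in the coordinate localization of Chen and Eldan (2022), and couple as in Marton (1986). The result is a weak concentration inequality. Stronger ones were obtained from negative dependence by Pemantle and Peres (2014), and the link between concentration and Bernoullicity is well known (Marton and Shields, 1994).

For measures on $\{0,1\}^F$ with $F$ finite, let $\bar d_F$ be the least expected fraction of disagreeing sites over all couplings. Let $D$ denote relative entropy.

**Lemma 6.2.** *Let $\mu$ be a probability measure of full support on $\{0,1\}^F$ with a kernel $0\le Q\le I$, and let $n:=|F|$. For every probability measure $\nu$ on $\{0,1\}^F$ and every $\alpha\in(0,1)$,*
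$$
\bar d_F(\nu,\mu)\le\alpha+\frac1\alpha\sqrt{\frac{D(\nu\|\mu)}{2n}} .
$$

*Proof.* For $\xi\in\{0,1\}^B$ and $y\in F\setminus B$, let $p_y(\xi):=\mu[\eta(y)=1\mid\xi]$. We claim that
$$
\sum_{y\in F\setminus B}|p_y(\xi)-p_y(\xi')|\le\#\{x\in B:\xi(x)\ne\xi'(x)\}. \tag{6.1}
$$
By the triangle inequality, we may assume that $\xi$ and $\xi'$ differ at just one site $x$. Condition first on $B\setminus\{x\}$. By Lemma 2.1(ii) with $R=S=0$, the resulting kernel, which we again call $Q$, satisfies $0\le Q\le I$. The sum in (6.1) is then $\operatorname{tr}(Q^0-Q^1)=\|q\|^2/(p(1-p))$. This is at most 1, because $p^2+\|q\|^2=(QQ)(x,x)\le Q(x,x)=p$.

Now list $F$ in a uniformly random order $x_1,\dots,x_n$. Sample $\zeta\sim\nu$ and $\eta\sim\mu$ in this order, each from its own conditional probabilities, using one fresh uniform variable for both at each step. Let $s_m$ be the expected number of disagreements on $B_m:=\{x_1,\dots,x_m\}$, and put
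$$
\epsilon_m:=\mathbf E\Big|\nu\big[\zeta(x_{m+1})=1\bigm|\zeta|_{B_m}\big]-p_{x_{m+1}}(\zeta|_{B_m})\Big| .
$$
The chain rule for relative entropy, with Pinsker's and Jensen's inequalities, gives $2\sum_m\epsilon_m^2\le D(\nu\|\mu)$.

Given the first $m$ steps, $x_{m+1}$ is uniform on $F\setminus B_m$. Hence (6.1) gives $s_{m+1}\le s_m+\epsilon_m+s_m/(n-m)$, and so
$$
(n-m)s_{m+1}\le(n-m+1)s_m+n\epsilon_m .
$$
Telescoping yields
$$
(n-m+1)s_m\le n\sum_j\epsilon_j\le n\sqrt{nD(\nu\|\mu)/2}.
$$
Take $m:=n-\lfloor\alpha n\rfloor$, so that $n-m+1>\alpha n$ and $s_n\le s_m+\alpha n$. The lemma follows. ∎

For an invariant measure $\nu$, write $H(\nu)$ for its entropy per site and $H(\nu_F)$ for the Shannon entropy of its marginal on $F$. Let $\bar d$ be the least probability of disagreement at 0 over invariant couplings. Averaging couplings over translations shows that $\bar d\le\liminf\bar d_F$ along any sequence of growing cubes.

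An ergodic measure $\mu$ is **finitely determined** if $\bar d(\nu_j,\mu)\to0$ whenever ergodic measures $\nu_j$ converge weak\* to $\mu$ and $H(\nu_j)\to H(\mu)$. Ornstein's theorem says that such a measure is isomorphic to an i.i.d. process; see Ornstein (1974) and, for $d>1$, Ornstein and Weiss (1987).

*Proof of Theorem 6.1.* Let $\mu:=\mathbf P^f$. Since $\widehat f(x)\to0$, the probability of all 1s on $A\cup(B+x)$ tends to $\det(Q_f)_A\det(Q_f)_B$ as $|x|\to\infty$. Thus $\mu$ is mixing, and so ergodic. For finite $W\not\ni x$, linear independence makes $G_f^W(x,x)$ and $G_{1-f}^W(x,x)$ positive. By (2.1) and induction, $\mu$ has full support.

Fix a cube $\Lambda$, and for invariant $\nu$ put
$$
c_\Lambda(\nu):=-\frac1{|\Lambda|}\sum_{\sigma\in\{0,1\}^\Lambda}\nu_\Lambda(\sigma)\log\mu_\Lambda(\sigma)-H(\nu).
$$
Let $F$ be a cube tiled by translates of $\Lambda$, and let $\rho$ be the product of copies of $\mu_\Lambda$ on the tiles. Then $\rho$ has full support and a block-diagonal kernel between 0 and $I$. Since $H(\nu_F)\ge|F|H(\nu)$, we have $D(\nu_F\|\rho)\le|F|\,c_\Lambda(\nu)$. Compare both $\nu_F$ and $\mu_F$ with $\rho$ by Lemma 6.2, and let $F$ grow. This gives
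$$
\bar d(\nu,\mu)\le2\alpha+\alpha^{-1}\Big(\sqrt{c_\Lambda(\nu)/2}+\sqrt{c_\Lambda(\mu)/2}\Big).
$$
If $\nu_j\to\mu$ weak\* and $H(\nu_j)\to H(\mu)$, then
$$
c_\Lambda(\nu_j)\to c_\Lambda(\mu)=H(\mu_\Lambda)/|\Lambda|-H(\mu),
$$
and the right side tends to 0 as $\Lambda$ grows. Therefore $\limsup_j\bar d(\nu_j,\mu)\le2\alpha$ for every $\alpha\in(0,1)$, so $\mu$ is finitely determined. ∎
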